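\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\af}{\mathbf{a}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Jfc}{J_{\mathrm{fc}}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}

\begin{document}

\title{On the fully commutative $J$-rings of Coxeter systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the multiplication in Lusztig's asymptotic Hecke algebra $J$ on all fully commutative elements of an arbitrary Coxeter system. We show that the $\af$-value of such an element is the width of its heap, that the corresponding basis elements span a subring of $J$, and that their products obey an explicit multiplicity-free rule. Width one gives the subregular $J$-ring studied by Xu. The rule covers every cell of $\af$-value at most $2$ in every Coxeter system, and all of $J$ for right-angled systems. As applications, we classify the fully commutative elements by left cell, find the distinguished involutions among them, and describe the subring by a quiver with relations.
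\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system with $S$ finite. Lusztig \cite{Lu2,Lu} attached to it a ring $J=\bigoplus_{w\in W}\Z t_w$, the \emph{asymptotic Hecke algebra}, whose structure constants are leading coefficients of those of the Kazhdan--Lusztig basis. The ring is a direct sum of subrings indexed by the two-sided cells of $W$, and each cell has an $\af$-value, a nonnegative integer. The construction needs a boundedness property which Chen and Hu \cite{CH} have proved for all finite $S$, so the results below are unconditional.

Beyond finite and affine groups, little of $J$ is known explicitly. Xu \cite{Xu} computed the summand $J_C$ of $\af$-value $1$ for arbitrary $W$. He factored its basis elements into dihedral pieces, which multiply by a truncated Clebsch--Gordan rule, and he identified $J_C$ in the simply-laced case with the algebra of the fundamental groupoid of the Coxeter diagram. Dimitrov, Paquette, Wehlau and Xu \cite{DPWX} then presented $J_C$ by a quiver with relations. Green and Xu \cite{GX1,GX2} described the cells of $\af$-value $2$ in the groups that have finitely many elements of that value. Cells in right-angled groups were studied by Belolipetsky \cite{Be} and Xie \cite{Xie}. As far as we know, neither the cells of $\af$-value $2$ nor their rings have been determined for general $W$.

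This paper extends the computation of $J_C$ to all \emph{fully commutative} (FC) elements, those whose reduced words differ only by commutations. Call $s,t\in S$ \emph{adjacent} if $m(s,t)\ge3$ and \emph{independent} if $m(s,t)=2$. For a set $K$ of pairwise independent generators, an \emph{independent set}, let $w_K$ be their product. The \emph{width} $n(x)$ of an FC element is the largest $|K|$ for which there is a reduced factorization $x=p\,w_K\,q$. A factorization attaining this maximum is a \emph{cut} of $x$.

\begin{theorem}\label{thm:a}
In every Coxeter system, $\af(x)=n(x)$ for every FC element $x$.
\end{theorem}

Shi \cite[Theorem 3.1]{Shi} proved this for Weyl and affine Weyl groups; see \cite{GX1,GX2} and \cite[Appendix B]{Xie} for other special cases.

For adjacent $s,t$, let $\lambda_{st}(x)$ and $\rho_{st}(x)$ be the lengths of the longest prefix and the longest suffix of $x$ that lie in $\langle s,t\rangle$. Let $x,y$ be FC of width $k$. A \emph{tripod} for $(x,y)$ is a tuple $(K;p,q,r)$, with $K$ an independent set of size $k$, for which
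\[
x=p\,w_K\,q,\qquad y=q^{-1}w_K\,r
\]
are reduced factorizations. It is \emph{admissible} if
\begin{equation}\label{eq:adm}
\rho_{st}(pw_K)+\lambda_{st}(w_Kq)+\lambda_{st}(w_Kr)\le m(s,t)+1
\end{equation}
for all $s\in K$ and all $t$ adjacent to $s$. Our main result is the following.

\begin{theorem}[Tripod rule]\label{thm:main}
Let $x,y$ be FC elements of an arbitrary Coxeter system. If $n(x)\ne n(y)$, then $t_xt_y=0$. If $n(x)=n(y)=k$, then
\[
t_xt_y=\sum_{(K;p,q,r)}t_{p\,w_K\,r},
\]
summed over the admissible tripods for $(x,y)$. The elements $p\,w_K\,r$ in this sum are distinct, FC and of width $k$.
\end{theorem}

Thus the $t_x$ with $x$ FC span a subring $\Jfc=\bigoplus_kJ_k$ of $J$, where $k$ is the width. This holds although the FC elements need not form a union of cells \cite{GL}. We have $J_1=J_C$. Elements of $\af$-value $2$ are FC, so $J_2$ is the whole summand of $\af$-value $2$. If $W$ is right-angled, then $\Jfc=J$.

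The remaining theorems describe the structure of $J_k$ for $k\ge1$. Write $\cL(x),\cR(x)$ for the descent sets of $x$. An FC element $x$ of width $k$ is a \emph{core} if $|\cL(x)|=|\cR(x)|=k$, and a \emph{stub} if $|\cL(x)|=k$ and $x$ has only one cut. Let $J_k^\circ$ be the span of the $t_x$ for cores $x$ of width $k$, and put $e_K=t_{w_K}$. If $x=x'w_K$ and $y=w_Ky'$ with $\cR(x)=K=\cL(y)$, their \emph{glued product} is $x*y=x'w_Ky'$.

\begin{theorem}\label{thm:matrix}
Each FC element of width $k$ is uniquely a glued product $x=b^{-1}*\hat x*b'$ of a core $\hat x$ with stubs $b,b'$, all of width $k$.
\begin{enumerate}
\item The map sending $t_x$ to the matrix with $t_{\hat x}$ in position $(b,b')$ and zeros elsewhere is an isomorphism from $J_k$ onto the ring of finitely supported matrices, indexed by stubs, whose $(b,b')$ entry lies in $e_{\cL(b)}J_k^\circ e_{\cL(b')}$.
\item Two FC elements lie in the same left cell if and only if they have the same stub $b'$. The FC distinguished involutions of width $k$ are the elements $b^{-1}*b$.
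\end{enumerate}
\end{theorem}

An \emph{atom} is a core with exactly two cuts. Let $\cQ_k$ be the quiver whose vertices are the independent sets of size $k$, with an arrow $\cL(\alpha)\to\cR(\alpha)$ for each atom $\alpha$ of width $k$. We write $\bar\alpha$ for the atom $\alpha^{-1}$. A \emph{slide} of \emph{weight} $m(s,t)$ is an atom $w_{K_0}st$, where $s,t$ are adjacent and every element of $K_0$ is independent of both. In the path algebra, let $u_0(\alpha)$ be the trivial path at $\cL(\alpha)$, let $u_1(\alpha)=\alpha$, and let $u_{i+1}(\alpha)=\alpha\,u_i(\bar\alpha)-u_{i-1}(\alpha)$.

\begin{theorem}\label{thm:quiver}
The map $\alpha\mapsto t_\alpha$ identifies $J_k^\circ$ with the quotient of the path algebra $\Z\cQ_k$ by the relations
\begin{enumerate}
\item[(R1)] $\alpha\beta=\beta'\alpha'$, whenever $\alpha*\beta$ and $\beta'*\alpha'$ are the same word up to commutations;
\item[(R2)] $u_{m-1}(\alpha)=0$, for each slide $\alpha$ of finite weight $m$.
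\end{enumerate}
\end{theorem}

For $k=1$ this is the presentation of \cite{DPWX}. Xu's factorization theorem and his theorems on oddly-connected and simply-laced systems are the case $k=1$ of Corollaries \ref{cor:factor}, \ref{cor:odd} and \ref{cor:simply}.

\begin{remark}
We do not determine all of $J$: in a cell containing non-FC elements, we compute only the products of the FC basis elements. Already in $\af$-value $3$ no multiplicity-free rule can hold in general, because the lowest cell of type $\tilde A_2$ realizes the tensor product multiplicities of $PGL_3$ \cite{Xi}.
\end{remark}

The proofs rest on two recursions in $J$. One is Lusztig's identity for strings \cite[\S10.4]{Lu1}. The other is an inclusion--exclusion formula, Proposition \ref{prop:IE}, which applies exactly where the first gives no reduction. Glued products come from \cite{Xu}. Stubs, cores and slides adapt notions of \cite{GX2}, and a decomposition similar to that of Theorem \ref{thm:matrix} appears in \cite{Xie}.

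Section 2 recalls $J$ and proves the two recursions. Section 3 treats heaps and proves Theorem \ref{thm:a}. Section 4 proves the tripod rule, and Section 5 derives the structure theorems and gives examples.

\section{Asymptotic Hecke algebras}

\subsection{Hecke algebras}
We use the conventions of \cite{Lu}, with equal parameters. The Hecke algebra $H$ is defined over $\Z[v,v^{-1}]$ and has standard basis $\{T_w\}$, with $T_s^2=1+\xi T_s$ and $\xi=v-v^{-1}$. The Kazhdan--Lusztig basis $\{c_w\}$ satisfies
\begin{equation}\label{eq:tri}
T_w\in c_w+\sum_{y<w}v^{-1}\Z[v^{-1}]\,c_y .
\end{equation}
By \cite[6.6, 6.7]{Lu}, there are integers $\mu(z,x)$ with
\begin{equation}\label{eq:KL}
c_xc_s=\begin{cases}(v+v^{-1})c_x&\text{if }s\in\cR(x),\\ c_{xs}+\sum_{z<x,\ s\in\cR(z)}\mu(z,x)c_z&\text{otherwise.}\end{cases}
\end{equation}
If $z<x$ and $s\in\cR(x)\setminus\cR(z)$, then $\mu(z,x)=\delta_{z,xs}$ \cite[\S2.3]{KL}. The analogous statements hold on the left.

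\subsection{The ring $J$}
Write $c_xc_y=\sum_zh_{x,y,z}c_z$. Let $\af(z)$ be the maximal degree in $v$ of the $h_{x,y,z}$, and let $\gamma_{x,y,z^{-1}}\ge0$ be the coefficient of $v^{\af(z)}$ in $h_{x,y,z}$. The product in $J$ is $t_xt_y=\sum_z\gamma_{x,y,z^{-1}}t_z$. By positivity \cite{EW} and boundedness \cite[Theorem 1.3]{CH}, Lusztig's properties P1--P15 hold \cite[Chapter 15]{Lu}. We need these consequences, in which $\sim_L,\sim_R,\sim_{LR}$ are the cell relations.

\begin{proposition}[{\cite[Chapters 8, 13, 14, 18]{Lu}}]\label{prop:P}\leavevmode
\begin{enumerate}
\item The function $\af$ is constant on two-sided cells, and $\af(pyq)\ge\af(y)$ if $pyq$ is a reduced factorization. If $w$ is the longest element of a finite standard parabolic subgroup, then $\af(w)$ is its length $\ell(w)$.
\item If $t_z$ occurs in $t_xt_y$, then $x\sim_Ly^{-1}$ and $x\sim_Rz\sim_Ly$. In particular $\cR(x)=\cL(y)$ and $\af(x)=\af(y)=\af(z)$.
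\item Each left cell contains exactly one distinguished involution $d$, and $t_d$ occurs in $t_{x^{-1}}t_x$ for every $x$ in the cell.
\item If $x\sim_{LR}y$, then $x\sim_Rz\sim_Ly$ for some $z$, and then $\cL(z)=\cL(x)$ and $\cR(z)=\cR(y)$.
\end{enumerate}
\end{proposition}

A non-FC element has a factor $sts\cdots$ of length $m(s,t)\ge3$. By (1), it has $\af$-value at least $3$.

\subsection{Two recursions}
Put $t_w^{(k)}=t_w$ if $\af(w)=k$, and $t_w^{(k)}=0$ otherwise. Define a $\Z$-linear map $\pi_k\colon H\to J$ by
\[
\pi_k\Big(\sum_zf_zc_z\Big)=\sum_z(\text{coefficient of $v^k$ in }f_z)\,t_z^{(k)} .
\]
By the definition of $\af$ and Proposition \ref{prop:P}(2), we have $\pi_k(c_xc_y)=t_x^{(k)}t_y^{(k)}$, and $\pi_k(v^{-j}c_xc_y)=0$ for $j>0$. So \eqref{eq:tri} gives the following standard formulas (compare \cite[\S3]{Xie}):
\begin{equation}\label{eq:pi}
\pi_k(T_xT_y)=t_x^{(k)}t_y^{(k)},\qquad \pi_k(\xi^jT_w)=\delta_{jk}\,t_w^{(k)}\quad(0\le j\le k).
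\end{equation}

\begin{proposition}[Inclusion--exclusion]\label{prop:IE}
Let $I$ be an independent set with $|I|\le k$, and let $z=x'w_Iy'$ be a reduced factorization. Then
\[
\sum_{D\subseteq I}(-1)^{|D|}\;t^{(k)}_{x'w_{I\setminus D}}\;t^{(k)}_{w_{I\setminus D}y'}=\delta_{|I|,k}\,t_z^{(k)} .
\]
\end{proposition}

\begin{proof}
We have $\sum_{D}(-1)^{|D|}T_{w_{I\setminus D}}^2=\prod_{s\in I}(T_s^2-1)=\xi^{|I|}T_{w_I}$. Multiply by $T_{x'}$ on the left and by $T_{y'}$ on the right, and apply \eqref{eq:pi}.
\end{proof}

Fix adjacent $s,t$ and put $m=m(s,t)\le\infty$. Let $\sigma_1,\sigma_2,\dots$ and $\tau_1,\tau_2,\dots$ be sequences alternating between $s$ and $t$. Suppose that $\cR(\ux)$ and $\cL(\uy)$ contain neither $s$ nor $t$. The families
\begin{equation}\label{eq:strings}
x_i=\ux\,\sigma_1\cdots\sigma_i,\qquad y_j=\tau_j\cdots\tau_1\,\uy\qquad(1\le i,j<m)
\end{equation}
are called a \emph{right string} and a \emph{left string}. We have $\cR(x_i)\cap\{s,t\}=\{\sigma_i\}$ and $\cL(y_j)\cap\{s,t\}=\{\tau_j\}$. By \eqref{eq:KL}, a right string lies in one right cell, and a left string lies in one left cell.

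\begin{proposition}[{\cite[\S10.4]{Lu1}}]\label{prop:string}
The function $F(i,j)=t_{x_i}t_{y_j}$, extended by zero when an index is $0$ or $m$, satisfies
\begin{equation}\label{eq:wave}
F(i-1,j)+F(i+1,j)=F(i,j-1)+F(i,j+1)\qquad(1\le i,j<m).
\end{equation}
\end{proposition}

\begin{proof}
If $\sigma_i=\tau_j$, all terms vanish by Proposition \ref{prop:P}(2). Otherwise, say $\sigma_i=s$ and $\tau_j=t$. Then
\[
(c_{x_i}c_t)\,c_{y_j}=(v+v^{-1})c_{x_i}c_{y_j}=c_{x_i}\,(c_sc_{y_j}).
\]
By \eqref{eq:KL}, $c_{x_i}c_t$ is an integer combination of elements $c_z$. The $z$ with $s\notin\cR(z)$ are those of $x_{i-1},x_{i+1}$ that belong to the string, and they have coefficient $1$. All other $z$ have $t_zt_{y_j}=0$. So $\sum_k\pi_k$ sends the left side to $F(i-1,j)+F(i+1,j)$. The right side is treated symmetrically.
\end{proof}

\section{Fully commutative elements}

\subsection{Heaps}
The \emph{heap} of a word $s_1\cdots s_n$ is its set of positions, with $i$ labelled by $s_i$, under the partial order generated by the pairs $i<j$ with $m(s_i,s_j)\ne2$. Heaps up to isomorphism are the same as words up to commutations, and they form a cancellative monoid. Prefixes, suffixes and factors correspond to lower, upper and convex subsets. Elements with equal or adjacent labels are comparable, and the labels in a covering pair are equal or adjacent.

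\begin{proposition}[{\cite[Proposition 3.3]{St}}]
A word is a reduced word of an FC element if and only if its heap has no \emph{forbidden chain}, meaning a convex chain that reads $ss$, or reads $sts\cdots$ and has length $m(s,t)$ with $3\le m(s,t)<\infty$.
\end{proposition}

We identify FC elements with their heaps, and from now on we form products in the monoid of heaps. The heap $x^{-1}$ is the reverse of $x$. The sets $\cL(x)$ and $\cR(x)$ consist of the labels of the minimal and the maximal elements, and $n(x)$ is the largest size of an antichain. Let $\Lambda_{st}(x)$ be the largest lower set of $x$ with labels in $\{s,t\}$. It is a chain with $\lambda_{st}(x)$ elements, and $\rho_{st}(x)=\lambda_{st}(x^{-1})$. For FC $x$, both numbers are less than $m(s,t)$.

We will often use the following observation.
\begin{quote}
($\dagger$) If $e<e'$ have the same label and lie in a convex set $Z$, then $Z$ contains every element covering $e$ and every element covered by $e'$.
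\end{quote}
Indeed, an element covering $e$ is comparable with $e'$, so it is at most $e'$. The other case is dual.

Let $x$ be a heap of width $k$. Every element is comparable with some member of any antichain of size $k$. Hence the cuts $x=pw_Kq$ correspond to the antichains of size $k$, which we also call cuts, and they satisfy $\cR(pw_K)=K=\cL(w_Kq)$.

\begin{lemma}\label{lem:cuts}
Let $x$ be a heap of width $k$.
\begin{enumerate}
\item \textup{(Dilworth \cite{Di1,Di2})} The heap is a disjoint union of $k$ chains, and each cut meets each chain once. The cuts form a distributive lattice under chainwise minimum and maximum. In it, $A\le B$ if and only if $A$ lies in the lower set generated by $B$.
\item Suppose $|\cL(x)|=k$, $s\in\cL(x)$, and $t$ is adjacent to $s$. Then any element of $\Lambda_{st}(x)$, together with the minimal elements not labelled $s$, forms a cut.
\end{enumerate}
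\end{lemma}

Part (2) holds because the only minimal element in $\Lambda_{st}(x)$ is the one labelled $s$. It shows that $\lambda_{st}(b)=1$ for a stub $b$ and $s\in\cL(b)$. It also shows that an atom $\alpha$ with $s\in\cL(\alpha)$ and $\lambda_{st}(\alpha)\ge2$ is a slide $w_{K_0}st$.

\subsection{Glued products and strings}

\begin{lemma}\label{lem:glue}
Let $x,y$ be heaps with $\cR(x)=K=\cL(y)$.
\begin{enumerate}
\item If $n(x)=n(y)=|K|$, then $n(x*y)=|K|$.
\item Suppose $x$ and $y$ are FC. Then $x*y$ is FC if and only if $\rho_{st}(x)+\lambda_{st}(y)\le m(s,t)$ for all $s\in K$ and all $t$ adjacent to $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), join the chains of Lemma \ref{lem:cuts}(1) for $x$ and $y$ along $w_K$.

For (2), suppose first that the inequality fails at $(s,t)$. Then both summands are at least $2$. The elements of $K\setminus\{s\}$ are incomparable with the $\{s,t\}$-suffix of $x$, so they are independent of $s$ and $t$. That suffix therefore joins the $\{s,t\}$-prefix of $y$ in an alternating factor of $x*y$ of length $\rho_{st}(x)+\lambda_{st}(y)-1\ge m(s,t)$. So $x*y$ is not FC.

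Conversely, let $Z$ be a forbidden chain in $x*y=x'w_Ky'$. It lies in neither $x$ nor $y$, so it has a last element $e$ in $x'$ and a first element $f$ in $y'$. Suppose $Z$ misses $w_K$, so that $e,f$ are consecutive in $Z$. Then either $e$ has a later element of $Z$ with the same label, or $f$ has an earlier one. By symmetry assume the former. As $e$ is not maximal in $x$, it is covered by an element of $x$. This element lies in $Z$ by ($\dagger$), a contradiction.

So $Z$ passes through an element of $w_K$, labelled $s$ say, and alternates between $s$ and some adjacent $t$. Each element of $Z\cap x'$ has a later element of $Z$ with the same label. By ($\dagger$), $Z\cap x$ is an upper set of $x$. Likewise $Z\cap y$ is a lower set of $y$. Hence $m(s,t)=|Z|\le\rho_{st}(x)+\lambda_{st}(y)-1$.
\end{proof}

The next fact is known; we include the short proof.

\begin{lemma}\label{lem:fcstring}
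If one member of a string is FC, then all members are.
\end{lemma}

\begin{proof}
Use the notation \eqref{eq:strings}. Prefixes of FC elements are FC, so it suffices to pass from $x_i$ to $x_{i+1}$ when $i+1<m$. A forbidden chain $Z$ in the heap $x_i\sigma_{i+1}$ must end at $\sigma_{i+1}$. By ($\dagger$) it contains $\sigma_i$, so it alternates between $s$ and $t$. The only element above $\sigma_i$ is $\sigma_{i+1}$, so ($\dagger$) also shows that $Z$ is an upper set. Then $m=|Z|\le\rho_{st}(x_i\sigma_{i+1})=i+1$, a contradiction.
\end{proof}

\subsection{The $\af$-function}
We can now prove that $\af(x)=n(x)$ for FC $x$.

\begin{proof}[Proof of Theorem \ref{thm:a}]
Proposition \ref{prop:P}(1) gives $\af(x)\ge n(x)$. Suppose that $x$ is a shortest FC element with $k:=\af(x)>n(x)$. Every proper prefix of $x$ then has $\af$-value at most $n(x)<k$.

If $\rho_{st}(x)\ge2$ for some adjacent $s,t$, then $x$ lies in a right string with one of its proper prefixes. The two have the same $\af$-value, which is impossible. So $\rho_{st}(x)\le1$ for all adjacent $s,t$, and $x*x^{-1}$ is FC by Lemma \ref{lem:glue}.

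Write $x=x'w_I$ with $I=\cR(x)$. Apply Proposition \ref{prop:IE} to the reduced factorization $x*x^{-1}=x'w_Ix'^{-1}$. The right side is zero because $|I|\le n(x)<k$. The terms with $D\ne\emptyset$ are zero because $x'w_{I\setminus D}$ is a proper prefix of $x$. Hence $t_xt_{x^{-1}}=0$, contrary to Proposition \ref{prop:P}(3).
\end{proof}

In particular, all members of an FC string have the same width.

\section{Computation of $\Jfc$}

\subsection{Tripods}
Fix $k\ge1$. For FC elements $x,y$ of width at most $k$, let $x\star y\in J$ be the sum of $t_{pw_Kr}$ over the admissible tripods for $(x,y)$ with $|K|=k$. The following lemma shows that this makes sense.

\begin{lemma}\label{lem:tripod}
Let $x,y$ be FC of width $k$.
\begin{enumerate}
\item If $(x,y)$ has a tripod, then $\cR(x)=\cL(y)$.
\item If $(K;p,q,r)$ is admissible, then $z=pw_Kr$ is FC of width $k$. Conversely, if $z$ is FC, then \eqref{eq:adm} holds at every pair $(s,t)$ with $\lambda_{st}(w_Kq)=1$.
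\item Distinct tripods for $(x,y)$ give distinct heaps $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both sets in (1) equal $\cR(w_Kq)$. Part (2) is Lemma \ref{lem:glue} for $z=(pw_K)*(w_Kr)$, since $\lambda_{st}(w_Kq)\ge1$ for $s\in K$. For (3), let $\nu(w)\in\Z^S$ count the letters of $w$. Then $\nu(x)+\nu(y)-\nu(z)=2\nu(q)+\nu(w_K)$, which determines $K$ and $\nu(q)$. An upper set of $x$ is determined by its letter counts, since the elements with a given label form a chain. So $q$ is determined, and hence so are $p$ and $r$.
\end{proof}

We will show that $\star$ satisfies the two recursions of Section 2.

\subsection{The string recursion}
For $3\le m\le\infty$, the \emph{Verlinde ring} has basis $V_i$ $(1\le i<m)$ and product $V_iV_j=\sum_lN_{ij}^lV_l$. Here $N_{ij}^l=1$ if
\begin{equation}\label{eq:CG}
l=i+j+1-2h\quad\text{for an integer $h$ with}\quad\max(1,i+j+1-m)\le h\le\min(i,j),
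\end{equation}
and $N_{ij}^l=0$ otherwise; see \cite[\S4.2]{Xu}. This ring is commutative and associative. It satisfies $N_{ij}^1=\delta_{ij}$ and $V_2V_i=V_{i-1}+V_{i+1}$, where $V_0=V_m=0$. The identity $(V_2V_i)V_j=V_i(V_2V_j)$ says that $(i,j)\mapsto N_{ij}^l$ satisfies \eqref{eq:wave} for each $l$.

\begin{proposition}\label{prop:starstring}
Let $(x_i)$ and $(y_j)$ be FC strings of width $k$, as in \eqref{eq:strings}. There are $g_l\in J$, independent of $i$ and $j$, such that $x_i\star y_j=\sum_lN_{ij}^l\,g_l$. Hence $F(i,j)=x_i\star y_j$ satisfies \eqref{eq:wave}.
\end{proposition}

\begin{proof}
Let $(K;p,q,r)$ be a tripod for $(x_i,y_j)$. Put $Q=w_Kq$ and write $Q=Q_0Z$, where $Z$ is the largest upper set of $Q$ with labels in $\{s,t\}$. Let $h=|Z|$. Since $Q$ is an upper set of $x_i$ containing all its maximal elements, $h\ge1$ and $Z$ is the part of the chain $\sigma_1\cdots\sigma_i$ that lies in $Q$. Likewise $Z^{-1}$ consists of the first $h$ elements of $\tau_j\cdots\tau_1$. In particular $\sigma_i=\tau_j$. Call the tripod \emph{split} if every letter of $Q_0$ is independent of both $s$ and $t$.

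\emph{Non-split tripods.} Suppose $h<i$. Then $\sigma_{i-h}$ lies in $p$, so it is below an element of the cut $w_K$. That element lies in $Z$ and is minimal in $Q$, so it is $\sigma_{i-h+1}$. An element of $Q_0$ is not below $\sigma_{i-h}$, which is outside $Q$, nor below $\sigma_{i-h+1}$, which is minimal in $Q$. It is not above either of them, since everything above them lies in $Z$. Hence the tripod is split. The same holds if $h<j$.

A non-split tripod therefore has $h=i=j$, and
\[
\sigma_1=\tau_1,\qquad\ux=pQ_0,\qquad\uy=Q_0^{-1}r .
\]
The minimal elements of $Q^{(i)}=Q_0\sigma_1\cdots\sigma_i$ do not depend on $i\ge1$. So replacing $Q^{(i)}$ by $Q^{(i')}$ is a bijection between the non-split tripods for $(x_i,y_i)$ and those for $(x_{i'},y_{i'})$, and it fixes $K$, $p$ and $r$.

This bijection preserves admissibility. To see this, note that $Q_0$ has an element whose label is outside $\{s,t\}$ and adjacent to $s$ or $t$. If $s$ and $t$ do not occur in $Q_0$, this is the definition of non-split. If they do, the last such occurrence is not maximal in $Q_0$, and we take an element covering it. So at least three labels occur at or below $\sigma_2$. Then $\sigma_2,\sigma_3,\dots$ lie in no set $\Lambda_{s't'}(Q^{(i)})$, and the numbers $\lambda_{s't'}(Q^{(i)})$ do not depend on $i$. Thus the non-split tripods contribute $\delta_{ij}\,g=N_{ij}^1\,g$ for a fixed $g\in J$.

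\emph{Split tripods.} Here $K$ consists of $K_0=\cL(Q_0)$ and the first letter of $Z$. We have $p=p_0\sigma_1\cdots\sigma_{i-h}$ and $r=\tau_{j-h}\cdots\tau_1r_0$, where
\begin{equation}\label{eq:data}
\ux=p_0Q_0,\qquad\uy=Q_0^{-1}r_0,\qquad|\cL(Q_0)|=k-1,
\end{equation}
and the letters of $Q_0$ are independent of $s$ and $t$. Call such a triple $(p_0,Q_0,r_0)$ a \emph{datum}. The set of data does not depend on $i,j$. When $\sigma_i=\tau_j$, each datum and each $h$ with $1\le h\le\min(i,j)$ give exactly one split tripod. For it,
\[
pw_Kr=z_l:=p_0\,w_{K_0}\,\sigma_1\cdots\sigma_l\,r_0,\qquad l=i+j+1-2h .
\]
For $l$ of this parity, $\sigma_i=\tau_j$ is equivalent to $\sigma_l=\tau_1$.

We now examine \eqref{eq:adm}. The heap $p_0w_{K_0}$ has no maximal element labelled $s$ or $t$, since such an element would be maximal in $\ux$. The analogous statement holds for $w_{K_0}r_0$. So at the pair $\{s,t\}$ the three summands are $i-h+1$, $h$ and $j-h+1$, and the condition is $h\ge i+j+1-m$.

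Consider any other pair $(s',t')$ with $s'\in K$. If $\lambda_{s't'}(Q)\ge2$, then $s'$ and $t'$ are letters of $Q_0$, so they are independent of $s$ and $t$. The condition then reads
\begin{equation}\label{eq:other}
\rho_{s't'}(p_0w_{K_0})+\lambda_{s't'}(Q_0)+\lambda_{s't'}(w_{K_0}r_0)\le m(s',t')+1 .
\end{equation}
Call a datum \emph{good} if \eqref{eq:other} holds whenever $s'\in K_0$ and $\lambda_{s't'}(Q_0)\ge2$. By Lemma \ref{lem:tripod}(2), a split tripod is admissible exactly when $h\ge i+j+1-m$, its datum is good, and $z_l$ is FC.

If $\sigma_l=\tau_1$, let $g_l$ be the sum of $t_{z_l}$ over the good data for which $z_l$ is FC. Otherwise let $g_l=0$. By \eqref{eq:CG}, the split tripods contribute $\sum_lN_{ij}^l\,g_l$. Adding $g$ to $g_1$ finishes the proof.
\end{proof}

\subsection{The inclusion--exclusion recursion}
For $D\subseteq\cR(x)$, let $x/D$ be obtained from $x$ by deleting the maximal elements with labels in $D$. For $D\subseteq\cL(y)$, define $D\backslash y$ in the same way using minimal elements.

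\begin{proposition}\label{prop:starIE}
Let $x,y$ be FC of width $k$ with $\cR(x)=I=\cL(y)$. Suppose $\rho_{st}(x)\le1$ for all adjacent $s,t$. Then $x*y$ is FC, and
\[
\sum_{D\subseteq I}(-1)^{|D|}\,(x/D)\star(D\backslash y)=\delta_{|I|,k}\,t_{x*y}.
\]
\end{proposition}

\begin{proof}
Lemma \ref{lem:glue} shows that $x*y$ is FC. The tripods for $(x/D,D\backslash y)$ are the tuples $(K;p,q/D,r)$, where $(K;p,q,r)$ is a tripod for $(x,y)$ with $D\subseteq\cR(q)$. Note that $\cR(q)\subseteq I$ always holds. So the left side is a sum over the tripods for $(x,y)$. Each contributes $t_{pw_Kr}$ times the sum of $(-1)^{|D|}$ over those $D\subseteq\cR(q)$ for which $(K;p,q/D,r)$ is admissible.

A tripod with $q=1$ exists exactly when $|I|=k$. It is then unique, it is admissible by Lemma \ref{lem:tripod}(2), and it contributes $t_{x*y}$.

Now let $q\ne1$ and put $Q=w_Kq$. We claim that some maximal element $e$ of $q$ lies in no set $\Lambda_{st}(Q)$ with $s\in K$. If not, the elements below any given element of $Q$ form a chain. Then $Q$ is a disjoint union of $k$ rooted trees, and each tree is a chain because $Q$ has width $k$. One of these chains has at least two elements. It is an upper set of $x$ and lies in some $\Lambda_{st}(Q)$, so $\rho_{st}(x)\ge2$. This contradiction proves the claim.

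The set $\Lambda_{st}(w_K(q/D))$ is obtained from $\Lambda_{st}(Q)$ by removing any deleted elements it contains. So adding the label of $e$ to $D$, or removing it, does not affect admissibility. It reverses the sign, and the tripod contributes zero.
\end{proof}

\subsection{Products in $\Jfc$}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $n(x)\ne n(y)$, then $t_xt_y=0$ by Theorem \ref{thm:a} and Proposition \ref{prop:P}(2). Width $0$ is trivial. In view of Lemma \ref{lem:tripod}, it remains to prove for each $k\ge1$ that
\[
t_x^{(k)}t_y^{(k)}=x\star y\qquad\text{for all FC $x,y$ of width at most $k$.}
\]
We use induction on $\ell(x)$, for all $y$ at once. Both sides vanish unless $n(x)=n(y)=k$ and $\cR(x)=\cL(y)$, so assume these conditions.

Suppose $\rho_{st}(x)\ge2$ for some adjacent $s,t$. Then $x=x_{i+1}$ in a right string, with $i\ge1$. Since $\cL(y)=\cR(x)$, also $y=y_j$ in a left string for the same pair. Both strings are FC of width $k$, by Lemma \ref{lem:fcstring} and Theorem \ref{thm:a}. By Propositions \ref{prop:string} and \ref{prop:starstring}, both products satisfy \eqref{eq:wave}. This expresses $F(i+1,j)$ through products whose first factor is shorter than $x$, and we conclude by induction.

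Otherwise Proposition \ref{prop:starIE} applies. So does Proposition \ref{prop:IE}, with $z=x*y$ and $I=\cR(x)$. The two right sides agree, because $x*y$ has width $k$ when $|I|=k$. The terms with $D\ne\emptyset$ agree by induction. Hence so do the terms with $D=\emptyset$.
\end{proof}

\begin{corollary}[Factorization]\label{cor:factor}
Let $x,y$ be FC of width $k$ such that $\cR(x)=\cL(y)$ has size $k$ and $x*y$ is FC. Then $t_xt_y$ equals $t_{x*y}$ plus terms of smaller length. Moreover $t_xt_y=t_{x*y}$, unless $x$ ends with an atom $\alpha$ of width $k$ and $y$ begins with $\bar\alpha$.
\end{corollary}

\begin{proof}
The tripod with $q=1$ is admissible and gives $t_{x*y}$. Any other tripod gives length $\ell(x*y)-2\ell(q)$. For such a tripod, $w_Kq$ is a core with at least two cuts. It therefore ends with an atom $\alpha$, and $y$ begins with $\bar\alpha$.
\end{proof}

For $k=1$ the atoms are the words $st$ with $s,t$ adjacent. The exception then never occurs between two dihedral segments, and we recover \cite[Theorem 1.4]{Xu}.

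\section{$\Jfc$ and the Coxeter diagram}

Throughout this section, stubs, cores and atoms have width $k\ge1$. In a tripod we have $\cL(pw_Kr)=\cL(x)$ and $\cR(pw_Kr)=\cR(y)$, so $J_k^\circ$ is a subring. The tripod rule also shows that $\sum_{|K|=k}e_K$ is its identity.

\subsection{Stubs and cores}

\begin{proof}[Proof of Theorem \ref{thm:matrix}]
Splitting $x$ at its lowest and highest cuts gives a factorization $x=b^{-1}*\hat x*b'$. Conversely, take stubs $b,b'$ and a core $\hat x$ with $\cL(b)=\cL(\hat x)$ and $\cL(b')=\cR(\hat x)$. Their glued product is FC of width $k$, by Lemmas \ref{lem:cuts}(2) and \ref{lem:glue}. Let $A$ be the top cut of $\hat x$, and let $B$ be any cut of the product. Then $A\vee B$ is a cut of $b'$, so $B\le A$. Thus $A$ is the highest cut. Symmetrically, the bottom cut of $\hat x$ is the lowest. This proves uniqueness and shows that the map in (1) is bijective.

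In particular, if $u$ is a core, then all cuts of $u*b'$ lie in $u$. So Lemma \ref{lem:cuts}(2) gives
\begin{equation}\label{eq:stub}
\lambda_{st}(u*b')=\lambda_{st}(u)\qquad(s\in\cL(u)).
\end{equation}

Now let $x=b_1^{-1}*\hat x*b_2$ and $y=b_3^{-1}*\hat y*b_4$. In a tripod for $(x,y)$, the part of $w_Kq$ from its highest cut upwards equals both $b_2$ and $b_3$. So $t_xt_y=0$ unless $b_2=b_3$. If $b_2=b_3$, removing the stubs from the three legs is a bijection onto the tripods for $(\hat x,\hat y)$. It preserves admissibility by \eqref{eq:stub}. A term $t_z$ of $t_{\hat x}t_{\hat y}$ corresponds to the term indexed by $b_1^{-1}*z*b_4$. This proves (1).

Put $d_b=b^{-1}*b$. By (1), $t_{d_b}$ is a diagonal matrix unit. As $d_b^{-1}=d_b$ and $t_{d_b}^2=t_{d_b}$, Proposition \ref{prop:P}(3) shows that $d_b$ is the distinguished involution of its left cell. If $x=b^{-1}*\hat x*b'$, then $t_xt_{d_{b'}}=t_x$, so $x\sim_Ld_{b'}$. Distinct stubs give distinct elements $d_b$, and (2) follows.
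\end{proof}

\begin{corollary}
Suppose that $k\le2$ or that $W$ is right-angled. Then the left cells of $\af$-value $k$ correspond bijectively to the stubs, and the two-sided cells of $\af$-value $k$ correspond bijectively to the connected components of $\cQ_k$.
\end{corollary}

\begin{proof}
All elements of $\af$-value $k$ are FC, so the first claim is Theorem \ref{thm:matrix}(2). By Theorem \ref{thm:matrix}(1) and Proposition \ref{prop:P}(2), the element $b^{-1}*\hat x*b'$ lies in the same two-sided cell as $w_{\cL(\hat x)}$ and $w_{\cR(\hat x)}$. So every cell contains some $w_K$, and the two ends of an arrow give the same cell. Conversely, if $w_K\sim_{LR}w_{K'}$, then Proposition \ref{prop:P}(4) provides a core $z$ with $\cL(z)=K$ and $\cR(z)=K'$. A maximal chain of cuts of $z$ gives a path from $K$ to $K'$.
\end{proof}

\subsection{Generators and relations}
Call a relation (R1) \emph{nontrivial} if $\alpha\ne\beta'$. In that case the heap $\alpha*\beta$ has a bottom cut $A$, a top cut $C$, and distinct middle cuts $B,B'$ coming from the two factorizations. Both $B$ and $B'$ cover $A$ and are covered by $C$, so
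\begin{equation}\label{eq:diamond}
B\wedge B'=A,\qquad B\vee B'=C .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:quiver}]
We first check the relations in $J$. Let $\alpha,\beta$ be composable atoms with $\beta\ne\bar\alpha$. If the inequality in Lemma \ref{lem:glue}(2) failed at $(s,t)$, then $\bar\alpha$ and $\beta$ would be the same slide $w_{K_0}st$. So $\alpha*\beta$ is FC, and $t_\alpha t_\beta=t_{\alpha*\beta}$ by Corollary \ref{cor:factor}.

In a nontrivial relation (R1), equation \eqref{eq:diamond} gives $B\subseteq A\cup C$. In $\alpha*\bar\alpha$, however, an element of $B\setminus A$ is neither minimal nor maximal. Hence $\beta\ne\bar\alpha$, and likewise $\alpha'\ne\bar\beta'$. Both sides of (R1) therefore map to $t_{\alpha*\beta}$.

Let $\alpha=w_{K_0}st$ be a slide of weight $m$. By Theorem \ref{thm:main}, the elements indexed by $w_{K_0}$ times an alternating word in $s,t$ multiply according to \eqref{eq:CG}. By induction, $u_{i-1}(\alpha)$ maps to $t_{w_{K_0}sts\cdots}$, with $i$ alternating letters, for $i<m$. For $i=m$ it maps to zero. This proves (R2), and we obtain a homomorphism $\Phi$ from the quotient algebra $R$ to $J_k^\circ$.

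Let $w$ be a core. The paths with glued product $w$ correspond to the maximal chains of cuts of $w$. In a finite distributive lattice, any two maximal chains are connected by steps that change one element. Each such step is a relation (R1). So all these paths have the same image $[w]$ in $R$.

We show that the elements $[w]$ span $R$, by induction on the number of arrows in a path. Suppose that the glued product of a path is not FC. Let $\alpha_1\cdots\alpha_n$ be its shortest initial subpath with this property, and put $x=\alpha_1*\dots*\alpha_{n-1}$. By Lemma \ref{lem:glue}(2), $\alpha_n$ is a slide $w_{K_0}st$ of finite weight $m$, and $\rho_{st}(x)=m-1$. By Lemma \ref{lem:cuts}(2) applied to $x^{-1}$, some path for $x$ ends with $m-2$ slides that alternate between $\alpha_n$ and $\bar\alpha_n$, the last being $\bar\alpha_n$. After applying (R1), our path thus contains the leading monomial of a relation (R2). It is therefore a combination of paths with fewer arrows.

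Finally, Corollary \ref{cor:factor} and induction show that $\Phi([w])$ is $t_w$ plus terms of smaller length. These elements form a basis of $J_k^\circ$, so $\Phi$ is an isomorphism.
\end{proof}

\subsection{Odd edges and simply-laced systems}

\begin{corollary}\label{cor:odd}
Suppose that a connected component of $\cQ_k$ is already connected by its slides of odd weight, and let $K$ be one of its vertices. Then the corresponding summand of $J_k$ is the ring of finitely supported matrices over $e_KJ_k^\circ e_K$, indexed by the stubs $b$ with $\cL(b)$ in the component. The isomorphism matches the natural bases.
\end{corollary}

\begin{proof}
For a slide $w_{K_0}st$ of odd weight $m$, let $z=w_{K_0}st\cdots st$, with $m-1$ alternating letters. By \eqref{eq:CG}, $t_zt_{z^{-1}}=e_{K_0\cup\{s\}}$ and $t_{z^{-1}}t_z=e_{K_0\cup\{t\}}$. Multiplying by products of such elements identifies each $e_{K'}J_k^\circ e_{K''}$ in the component with $e_KJ_k^\circ e_K$, compatibly with products. These maps and their inverses have nonnegative integer matrices, so they match the bases. Now apply Theorem \ref{thm:matrix}.
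\end{proof}

Let $G$ be the Coxeter diagram, and put $X_1=G$. Let $X_2$ be the following square complex, which parametrizes two non-adjacent points on $G$. Its vertices are the independent pairs, and its edges are the pairs $\{\alpha,\bar\alpha\}$ of slides. It has a square for every two edges $\{s,t\},\{s',t'\}$ of $G$ such that $s,t$ are independent of $s',t'$. Let $\Pi(X_k)$ be the fundamental groupoid based on the vertices.

\begin{corollary}\label{cor:simply}
Let $(W,S)$ be simply-laced and let $k\in\{1,2\}$. Then $J_k^\circ$ is obtained from the groupoid algebra $\Z\Pi(X_k)$ by freely adjoining one arrow for each atom that is not a slide. For $k=1$ there are no such atoms, so $J_C\cong\Z\Pi(G)$.
\end{corollary}

\begin{proof}
Relation (R2) says that $\alpha$ and $\bar\alpha$ are mutually inverse for each slide $\alpha$. Consider a nontrivial relation (R1), and the $k$ chains of Lemma \ref{lem:cuts}(1). By \eqref{eq:diamond}, $B$ and $B'$ differ from $A$ on disjoint nonempty sets of chains. This is impossible for $k=1$.

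For $k=2$, it shows that the two cuts of each of the four atoms share an element. That element is both minimal and maximal in the atom. The rest of the atom is a chain, and each of its elements gives a cut, so the atom is a slide. The heap $\alpha*\beta$ is then a union of two incomparable chains $st$ and $s't'$. Thus the nontrivial relations (R1) are those given by the squares of $X_2$. For $k=1$, finally, every element is a core, so $J_1^\circ=J_C$.
\end{proof}

For any $W$, the atoms of width $2$ that are not slides can be read from $G$. Their two cuts are disjoint, and they have no other incomparable pairs. So they are the FC words $(ab)\,s_1\cdots s_n\,(cd)$, with $n\ge0$ and with $\{a,b\}$ and $\{c,d\}$ independent, in which each letter of each of the blocks $\{a,b\},\{s_1\},\dots,\{s_n\},\{c,d\}$ is adjacent to each letter of the next block.

\subsection{Examples}

\begin{example}
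Let $W$ have type $B_4$, with diagram the path $1,2,3,4$ and $m(1,2)=4$. In width $2$ the atoms are the slides between $\{1,3\}$ and $\{1,4\}$, of weight $3$, and those between $\{1,4\}$ and $\{2,4\}$, of weight $4$. The stubs are $13$, $132$, $1321$, $14$, $24$ and $243$, so there are six left cells of $\af$-value $2$. There is one core from $\{2,4\}$ to each of the other two vertices and one back. For every other ordered pair of vertices there are two cores. So four of the cells have $10$ elements and two have $8$, in agreement with the sizes found in \cite{GX2}.
\end{example}

\begin{example}
Let $S=\{1,2,3\}$, with $m(1,2)=m<\infty$, $m(2,3)=3$ and $m(1,3)=2$, where $m\ge3$. The quiver $\cQ_2$ has one vertex and no slides. Its atoms are the words $13\,2(12)^j\,13$ with $j\ge1$ and $2j+3<m$. The stubs are the words $13\,u$ with $u=212\cdots$ of length between $0$ and $m-2$, and the words $13\,2(12)^j3$ with $j\ge1$ and $2j+2<m$. Hence the elements of $\af$-value $2$ form a single two-sided cell, whose ring is
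\[
\mathrm{Mat}_N\big(\Z\langle\alpha_1,\dots,\alpha_r\rangle\big),\qquad N=m-1+\Big\lfloor\frac{m-3}2\Big\rfloor,\qquad r=\max\Big(0,\Big\lfloor\frac{m-4}2\Big\rfloor\Big).
\]
Types $A_3$, $B_3$ and $H_3$ give $\mathrm{Mat}_2(\Z)$, $\mathrm{Mat}_3(\Z)$ and $\mathrm{Mat}_5(\Z)$, and type $\tilde G_2$ gives $\mathrm{Mat}_6(\Z[\alpha_1])$. For $m\ge7$ the group is hyperbolic, and for $m\ge8$ the core ring is noncommutative.

Here the cores are the words in the atoms, each atom equals its reverse, and all tripods are admissible. So for words $u,u'$ in the atoms, $t_ut_{u'}$ is the sum of $t_{pp'}$ over all decompositions $u=pq$, $u'=\bar qp'$, where $\bar q$ is $q$ read backwards. Thus $J_2^\circ$ is a free fusion ring in the sense of \cite{BV}. Xu \cite[\S6]{Xu} obtained such rings in $\af$-value $1$ from diagrams with edges of infinite weight; in this example all weights are finite.
\end{example}

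\end{document}
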